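# The sharp sample exponent of multiclass omniprediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Tian and Yang showed that about $\varepsilon^{-(k+1)}$ samples suffice for $k$-class omniprediction with generalized linear losses and linear comparators. We show that the sample complexity is $\tilde\Theta_k(\varepsilon^{-(k+2)/2})$ for every fixed $k$. When the number of classes is large it is $k^{\Theta(1/\varepsilon^2)}$, which is polynomial in $k$ at fixed accuracy. We also determine the exponent for smooth losses and improve the online horizon.

## 1. Setting and results

We use the model of [HTY]. Features satisfy $x\in\mathbb R^d$ and $\|x\|_2\le1$. Labels $y$ are vertices of the simplex $\Delta\subset\mathbb R^k$. Comparators are the maps $x\mapsto Wx$ with $W\in\mathcal W$, the set of $k\times d$ matrices whose rows have norm at most 1. A *GLM loss* is
$$\ell(a,y)=\omega(a)-\langle a,y\rangle,\qquad a\in[-1,1]^k,$$
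where $\omega$ is convex and $\nabla\omega\in\Delta$. Subtracting $\omega(0)$ puts the loss in $[-2,2]$, and we impose no further normalization. Let $a_\ell(p)\in\arg\min_a\ell(a,p)$ be a best response to $p\in\Delta$, with ties broken arbitrarily.

A possibly randomized predictor $p(x)\in\Delta$ is an *$\varepsilon$-omnipredictor* [GKRSW] if its *regret* satisfies
$$\mathbb E\,\ell(a_\ell(p(x)),y)-\mathbb E\,\ell(Wx,y)\le\varepsilon\qquad\text{for all GLM losses }\ell\text{ and all }W\in\mathcal W.$$
Let $T_k(\varepsilon)$ be the least number of i.i.d. samples that suffices, for every $d$ and every distribution, to learn one with probability $2/3$.

In the online problem, expectations are replaced by averages over the realized rounds. The adversary may adapt to the past, but does not see the current random forecast.

### Previous results

- Hu, Tian and Yang [HTY] proved $T_k(\varepsilon)\le k\cdot O(1/\varepsilon)^{k+1}$, and the same bound on the online horizon. For $k\ge3$ these are the best bounds we know of for the full loss family. For $k=2$ the rate is $\tilde O(\varepsilon^{-2})$ [OKK].
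- Bateni et al. [BHHJT] obtained $\tilde O_k(\varepsilon^{-\max\{2,k-1\}})$ samples for losses generated by smooth, strongly convex entropies. They proved an $\Omega_k(\varepsilon^{-2})$ lower bound and left the exponent open for $k\ge4$.
- Horizons polynomial in $k$ are known for calibration without features [Pe, FM]. It was observed in [HTY] that these algorithms seem hard to combine with comparators.

### New results

Throughout, $\varepsilon$ is sufficiently small and $0<\delta\le1/3$.

**Theorem 1 (sharp exponent).** For every $k\ge2$,
$$c_k\,\varepsilon^{-(k+2)/2}\le T_k(\varepsilon)\le C_k\,\varepsilon^{-(k+2)/2}\log^2(1/\varepsilon).$$
Confidence $1-\delta$ costs an additional $C_k\varepsilon^{-2}\log^2(1/\varepsilon)\log(1/\delta)$ samples. The lower bound holds already for $d=k-1$.

**Theorem 2 (many classes, and polynomial time).**

(a) There are absolute constants $c,C,\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $k\ge\varepsilon^{-2}$,
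$$(2+k\varepsilon^2)^{c/\varepsilon^2}\le T_k(\varepsilon)\le(2+k\varepsilon^2)^{C/\varepsilon^2}.$$
The upper bound holds for all $k$, with running time polynomial in $d$ and in that bound.

(b) For fixed $k$, $\tilde O_k(\varepsilon^{-(k+7)/2})$ samples suffice with running time $\mathrm{poly}(d,1/\varepsilon)$.

Part (a) also shows that no learner uses only $\mathrm{poly}(k,1/\varepsilon)$ samples.

**Theorem 3 (smooth losses).** Fix $k\ge3$ and $\Lambda\ge3/2$. Restrict to losses whose best response is $\Lambda$-Lipschitz in Euclidean norm, modulo the all-ones vector. Then the sample complexity is $\tilde\Theta_{k,\Lambda}(\varepsilon^{-(k+1)/2})$. The lower bound uses only entropies with Hessian between $\frac12I$ and $\frac32I$.

**Theorem 4 (online).** Online $\varepsilon$-omniprediction is achievable with probability $1-\delta$ for every horizon
$$T\ge\tilde O_k\big(\varepsilon^{-\min\{k,(k+5)/2\}}+\varepsilon^{-2}\log(1/\delta)\big).$$

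Our predictors are randomized, as in [HTY], whereas those of [BHHJT] are deterministic. We claim polynomial running time only in Theorem 2. We do not know whether the exponent $(k+2)/2$ is attainable online.

**Idea of Theorem 1.** Approximating a convex function of $k-1$ variables to accuracy $\varepsilon$ takes about $\varepsilon^{-(k-1)/2}$ affine pieces. To locate a near-best response within distance $r$, however, it suffices to know the loss on $O(1/r)$ hyperplanes. This takes only about $r^{-1}\varepsilon^{-(k-2)/2}$ pieces. Chaining over $r$ leads to $\varepsilon^{-2}\cdot\varepsilon^{-(k-2)/2}$ samples. A minimax argument then finds one randomized rounding of the forecast under which exact best responses are also good, for all losses at once.

## 2. Preliminaries

Define
$$\psi_\ell(p)=\max_{a\in[-1,1]^k}\{\langle a,p\rangle-\omega(a)\},\qquad D_\ell(q,p)=\ell(a_\ell(p),q)+\psi_\ell(q).$$
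We have $\ell(a,y)=\ell(a,q)+\langle a,q-y\rangle$ and $\ell(Wx,q)\ge-\psi_\ell(q)$. Hence for all $p,q\in\Delta$,
$$\ell(a_\ell(p),y)-\ell(Wx,y)\le D_\ell(q,p)+\langle a_\ell(p)-Wx,\;q-y\rangle.\tag{1}$$
The case $p=q$, where $D_\ell=0$, is the argument of [GHKRW]. We will mostly use an internal forecast $q$ and announce a different point $p$.

We combine two standard tools, as in [OKK, HTY, FP].

**(F1) Hedging** [FH]. Let $\mathcal N\subset\Delta$ be a finite $\rho$-net in $\ell_1$, and let $F:\mathcal N\to[-B,B]^k$. Some distribution on $\mathcal N$ satisfies $\mathbb E_q\langle F(q),q-y\rangle\le B\rho$ for every $y$. This follows from the minimax theorem: answer a mixed label by the nearest net point. The distribution solves a linear program.

**(F2) Online gradient ascent** [Zi]. Consider a compact convex set inside the Euclidean ball of radius $R$, and gain vectors with $\|v_t\|_2\le2$. The iterates satisfy
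$$\max_\theta\sum_t\langle\theta,v_t\rangle\le\sum_t\langle\theta_t,v_t\rangle+O(R\sqrt T).$$
With probability $1-\delta$, we may replace $v_t$ by its conditional mean in either sum, at cost $O(R\sqrt{T\log(1/\delta)})$. This is Azuma's inequality and its Hilbert-space version [Pi]. For $\mathcal W$ we have $R=\sqrt k$.

**Conventions for the fixed-$k$ upper bounds.** The symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $k$. Put $n=k-1$ and assume $\varepsilon=2^{-L}$ with $L$ even.

Drop the last coordinate, so that $\Delta\subset\mathbb R^n$. Replace every score vector $a$, including $Wx$, by $(a_i-a_k)_{i\le n}\in K:=[-2,2]^n$. This preserves (1).

Let $\mathcal P$ be the convex set of convex functions $\psi:\mathbb R^n\to\mathbb R$ with $\psi(0)=0$ and all subgradients in $K$. Up to an additive constant, $\psi=\psi_\ell$ belongs to $\mathcal P$. The best response becomes a subgradient $g(p)\in\partial\psi(p)$, and
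$$D_\ell(q,p)=\psi(q)-\psi(p)-\langle g(p),q-p\rangle.$$

## 3. The upper bounds in Theorems 1 and 3

### 3.1 A forecast that passes tests at many scales

**Lemma 5.** Let $\mathcal H_0,\dots,\mathcal H_L$ be finite families of maps $\Delta\to[-4,4]^n$, and let $w_j\in[\varepsilon/16,1/16]$. Suppose
$$T\ge\varepsilon^{-1}\sum_jw_j^{-1}\log|\mathcal H_j|+L^2\varepsilon^{-2}\log(1/\delta).$$
From $T$ samples one can learn a randomized predictor $q=q(x)$ such that, with probability $1-\delta$, all $h_j\in\mathcal H_j$ and $W\in\mathcal W$ satisfy
$$\mathbb E\Big\langle\sum_jh_j(q)-Wx,\;q-y\Big\rangle\le16\sum_jw_j\,\mathbb E\|h_j(q)\|_\infty^2+O(\varepsilon).$$

*Proof.* Process the samples in order. Write $X_t(h)=\langle h(q_t),q_t-y_t\rangle$. For $h\in\mathcal H_j$ put $Y_{j,t}(h)=w_jX_t(h)-w_j^2X_t(h)^2$, and note that $|w_jX_t(h)|\le1/2$.

Let $\bar h_{j,t}$ be the mean of $\mathcal H_j$ under the weights $\exp(\sum_{s<t}Y_{j,s}(h))$. Let $W_t$ be the iterate of (F2) for the gains $\langle Wx_s,y_s-q_s\rangle$. Let $\pi_t(x)$ be the distribution given by (F1), on an $(\varepsilon/L)$-net, for $F(q)=\sum_j\bar h_{j,t}(q)-W_tx$. Draw $q_t\sim\pi_t(x_t)$.

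The final predictor draws $t$ uniformly and then $q\sim\pi_t(x)$. Its population expectations therefore equal $T^{-1}\sum_t\mathbb E_t$, where $\mathbb E_t$ conditions on the rounds before $t$.

For $|u|\le1/2$ we have $e^{u-u^2}\le1+u$. So the total weight of $\mathcal H_j$ grows in round $t$ by a factor of at most $1+w_jX_t(\bar h_{j,t})$. This gives
$$\sum_tY_{j,t}(h)\le\log|\mathcal H_j|+w_j\sum_tX_t(\bar h_{j,t}).$$
Also $e^{-u+u^2}\le1-u+4u^2$ for $|u|\le1/2$. Hence
$$\exp\sum_t\big(\mathbb E_t[w_jX_t(h)-4w_j^2X_t(h)^2]-Y_{j,t}(h)\big)$$
is a supermartingale. By Markov's inequality and a union bound, with probability $1-\delta/3$, for all $j$ and $h\in\mathcal H_j$,
$$\sum_t\mathbb E_t[X_t(h)-4w_jX_t(h)^2]\le\sum_tX_t(\bar h_{j,t})+\frac{2\log|\mathcal H_j|+\log(3(L+1)/\delta)}{w_j}.$$
By (F2), with probability $1-\delta/3$, for all $W$,
$$\sum_t\mathbb E_t\langle Wx_t,y_t-q_t\rangle\le\sum_t\langle W_tx_t,y_t-q_t\rangle+O(\varepsilon T).$$
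By (F1) and Azuma's inequality with increments $O(L)$, with probability $1-\delta/3$,
$$\sum_t\Big(\sum_jX_t(\bar h_{j,t})+\langle W_tx_t,y_t-q_t\rangle\Big)\lesssim\varepsilon T.$$
Add these inequalities, use $X_t(h)^2\le4\|h(q_t)\|_\infty^2$, and divide by $T$. ∎

### 3.2 Small menus on hyperplanes

Fix $\psi\in\mathcal P$ and let $Q=[-1,2]^n$. For $q\in Q$ and $c\in K$ define
$$\psi^*(c)=\max_{q'\in Q}\{\langle c,q'\rangle-\psi(q')\},\qquad G(q,c)=\psi(q)+\psi^*(c)-\langle c,q\rangle.$$
The gap $G=G_\psi$ is nonnegative and vanishes when $c\in\partial\psi(q)$. It is convex and $O(1)$-Lipschitz in each argument. For $\psi=\psi_\ell$ we have $D_\ell(q,p)=G(q,g(p))$. Expanding the definition gives
$$G(q,c')+G(q',c)=G(q,c)+G(q',c')+\langle c-c',q-q'\rangle.\tag{2}$$

For $0\le j\le L$ put
$$r_j=2^{-j},\qquad w_j=\frac{\varepsilon}{16r_j}.$$
A *level-$j$ slice* is a set $H=\{c\in K:c_i=\theta\}$ with $i\le n$ and $\theta\in r_j\mathbb Z\cap[-2,2]$.

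The next lemma applies Dudley's polytope approximation [Du] on each slice, using Minty's parametrization $q+c$ [Mi].

**Lemma 6.** There is a *menu* $S_j\subset K$ of $O(r_j^{-1}\varepsilon^{-(n-1)/2})$ points, with intercepts $\beta_c\ge\psi^*(c)$, such that:

- each pair $(c,\beta_c)$ is described by $O(L)$ bits;
- for every $q\in Q$ and every level-$j$ slice $H$, some $c\in S_j\cap H$ satisfies
$$\hat G(q,c):=\psi(q)+\beta_c-\langle c,q\rangle\le\min_HG(q,\cdot)+\varepsilon.$$

*Proof.* Fix $H=\{c\in K:c_i=\theta\}$. Let $c(q)$ minimize $G(q,\cdot)$ on $H$. Let $z(q)\in\mathbb R^{n-1}$ be $q+c(q)$ with coordinate $i$ deleted. Choose a maximal set of points of $Q$ whose images under $z$ are $\sqrt\varepsilon$-separated. It has $O(\varepsilon^{-(n-1)/2})$ elements.

Given $q$, take a chosen $q'$ with $\|z(q)-z(q')\|_2\le\sqrt\varepsilon$. Write $c=c(q)$ and $c'=c(q')$. We have $G(q',c')\le G(q',c)$ and $c_i=c_i'$. So (2) and $\langle a,b\rangle\le\|a+b\|_2^2/4$ give
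$$G(q,c')-G(q,c)\le\langle c-c',q-q'\rangle\le\varepsilon/4.$$

Let $\rho\asymp\varepsilon$ be a sufficiently small power of two. Round each chosen $c(q')$ to $H\cap\rho\mathbb Z^n$, and round its value of $\psi^*$ up to $\rho\mathbb Z$. This adds $O(\rho)\le3\varepsilon/4$ to the error. Take the union over the $O(1/r_j)$ slices. ∎

Fix such menus for every $\psi\in\mathcal P$. We make the following definitions.

- $c_j(q)$ is the lexicographically first minimizer of $\hat G(q,\cdot)$ on $S_j$.
- An item $c\in S_j$ is *competitive* if $\hat G(q,c)\le\hat G(q,c_j(q))+2\varepsilon$.
- $J(q)$ is the least $j<L$ for which two competitive items of $S_j$ are more than $4r_j$ apart in $\ell_\infty$. If there is no such $j$, then $J(q)=L$.
- The *cell* of $q$ is the pair $(J(q),c_{J(q)}(q))$.

Differences of $\hat G(q,\cdot)$ do not involve $\psi(q)$. So the menus $S_0,\dots,S_j$ and their intercepts determine whether $J(q)\le j$. In that case they also determine the cell of $q$.

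**Lemma 7.**

(a) For all $q\in Q$ and all $j$, some $c\in K$ satisfies $G(q,c)\le6\varepsilon$ and $\|c-c_j(q)\|_\infty\le2r_j$.

(b) If $q\in\Delta$, $J=J(q)$ and $\|v\|_1\le w_J$, then $G(q+v,c_J(q))\lesssim\varepsilon$.

*Proof.* Fix $c^*\in\partial\psi(q)$. Suppose $c\in S_j$ is competitive and $\|c-c^*\|_\infty>2r_j$. The first half of the segment from $c^*$ to $c$ meets a level-$j$ slice. By convexity, the gap at that point is at most $G(q,c)/2$. Lemma 6 then gives $\hat G(q,c)\le\frac12\hat G(q,c)+3\varepsilon$, that is,
$$\hat G(q,c)\le6\varepsilon.\tag{3}$$
So (a) holds with either $c=c^*$ or $c=c_j(q)$.

For (b), write $c_J=c_J(q)$. We first check that $G(q,c_J)\lesssim\varepsilon$. If $J=L$, this follows from (a). If $J<L$, one of the two distant competitive items satisfies (3), and $\hat G(q,c_J)$ is no larger.

Next we show that
$$w_J\|c-c^*\|_\infty\le\varepsilon+G(q,c)\qquad\text{for all }c\in K.\tag{4}$$
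This is immediate if $J=0$. Otherwise, consider the compact convex set $A=\{c\in K:G(q,c)\le\varepsilon\}$. Suppose its $\ell_\infty$-diameter were at least $6r_{J-1}$. Then $A$ would meet two parallel level-$(J-1)$ slices at distance $5r_{J-1}$. Each would contain an item with $\hat G\le2\varepsilon$, which is competitive because $\hat G\ge0$. This contradicts the minimality of $J$.

So $A$ has diameter less than $12r_J$. By convexity, $\|c-c^*\|_\infty\le12r_J\max\{1,G(q,c)/\varepsilon\}$, which gives (4).

Finally take $c'\in\partial\psi(q+v)$. By (2), and by (4) applied to $c'$ and to $c_J$,
$$G(q+v,c_J)=G(q,c_J)-G(q,c')+\langle c'-c_J,v\rangle\le2G(q,c_J)+2\varepsilon.\qquad∎$$

### 3.3 Proof of the upper bound in Theorem 1

We use two independent samples, each of size
$$T=C_kL^2\big(\varepsilon^{-(n+3)/2}+\varepsilon^{-2}\log(1/\delta)\big).$$
Note that $(n+3)/2=(k+2)/2$.

**Stage 1: the internal forecast.** Let $\mathcal U_j$ consist of all maps
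$$u(q)=\begin{cases}\lambda(\mathrm{cell}_\Psi(q))&\text{if }J_\Psi(q)\le j,\\ c_j^\psi(q)&\text{otherwise.}\end{cases}\tag{5}$$
Here $\psi,\Psi\in\mathcal P$, and $\lambda$ assigns a point of $K\cap\varepsilon\mathbb Z^n$ to each cell.

Such a map is determined by the menus of $\Psi$ up to level $j$, the values of $\lambda$ on their cells, and the level-$j$ menu of $\psi$. Hence
$$\log|\mathcal U_j|\lesssim Lr_j^{-1}\varepsilon^{-(n-1)/2}.$$
Put $\mathcal U_{-1}=\{0\}$ and $\mathcal H_j=\{u-u':u\in\mathcal U_j,\ u'\in\mathcal U_{j-1}\}$. Then $\sum_jw_j^{-1}\log|\mathcal H_j|\lesssim L^2\varepsilon^{-(n+1)/2}$. Apply Lemma 5 to the first sample to obtain $q(x)$.

**Stage 2: the rounding.** Run $q(x)$ independently on each point of the second sample. Let $\hat{\mathbb E}$ denote the average over the resulting forecasts. For $\Psi\in\mathcal P$, let $p_\Psi(q)$ be the mean of the sampled forecasts in the $\Psi$-cell of $q$, or $0$ if there are none. With $v$ uniform on $\{\pm e_1,\dots,\pm e_n\}$, define
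$$B(\psi,\Psi)=\hat{\mathbb E}\,\mathbb E_v\big[\psi(q+w_{J_\Psi(q)}v)-\psi(p_\Psi(q))\big].$$

Within a cell $(j,c)$, the points $q+w_jv$ have mean $p_\Psi(q)$, so affine functions contribute zero. The function $\Psi-G_\Psi(\cdot,c)$ is affine and $G_\Psi\ge0$. Lemma 7(b) therefore gives $B(\Psi,\Psi)\lesssim\varepsilon$.

There are only finitely many menus, and so only finitely many distinct functions $B(\cdot,\Psi)$. Each is linear and bounded on the convex set $\mathcal P$. By the minimax theorem, some finitely supported distribution $\nu$ satisfies
$$\mathbb E_{\Psi\sim\nu}B(\psi,\Psi)\lesssim\varepsilon\qquad\text{for all }\psi\in\mathcal P.\tag{6}$$
**The final predictor draws $\Psi\sim\nu$ and announces $p_\Psi(q(x))$.**

To analyze it, fix a loss, with its associated $\psi$ and $g$, and fix $\Psi$. Put
$$b(q)=\mathbb E_v\,G_\psi\big(q+w_{J_\Psi(q)}v,\;g(p_\Psi(q))\big)\ge0.$$
The same cancellation of affine functions gives $\hat{\mathbb E}b=B(\psi,\Psi)$. Convexity gives $D_\ell(q,p_\Psi(q))\le b(q)$.

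**From the sample to the population.** By Lemma 7(a), the level-$L$ menu of $\psi$ determines $\psi$ on $Q$ to within $O(\varepsilon)$. It therefore determines $G_\psi$ to within $O(\varepsilon)$. So $b$ is determined to within $O(\varepsilon)$ by this menu, the menus of $\Psi$, and one point of $K\cap\varepsilon\mathbb Z^n$ per cell.

Thus all possible functions $b$ lie in a class of nonnegative, uniformly bounded functions that does not depend on the second sample. This class has an $O(\varepsilon)$-net in supremum norm of log-size $O(L\varepsilon^{-(n+1)/2})\lesssim\varepsilon T$. By the multiplicative Chernoff bound and a union bound, with probability $1-\delta$,
$$\mathbb Eb\le2B(\psi,\Psi)+O(\varepsilon)\qquad\text{for all losses and all }\Psi.\tag{7}$$

**Chaining the exact best response.** Let $\lambda$ assign to each cell the value $g(p_\Psi(q))$, rounded to $K\cap\varepsilon\mathbb Z^n$. Define $u_j$ by (5), and put $u_{-1}=0$ and $h_j=u_j-u_{j-1}\in\mathcal H_j$. Then $\sum_jh_j=u_L$ is within $\varepsilon$ of $g\circ p_\Psi$.

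Fix $q$, and write $J=J_\Psi(q)$ and $g=g(p_\Psi(q))$. By (2), for every $c\in K$ and every $v=\pm e_i$,
$$w_J\langle c-g,v\rangle\le G_\psi(q,c)+G_\psi(q+w_Jv,g)\le G_\psi(q,c)+2n\,b(q).$$
Together with Lemma 7(a), this gives
$$\|c_j^\psi(q)-g\|_\infty\le2r_j+\frac{6\varepsilon+2n\,b(q)}{w_J}.$$
For $j>J$ we have $h_j(q)=0$. For $j\le J$, the last bound and $\|h_j\|_\infty\le4$ give
$$\|h_j(q)\|_\infty\lesssim r_j+\min\Big\{1,\frac{\varepsilon+b(q)}{w_J}\Big\},\qquad\text{so}\qquad\|h_j(q)\|_\infty^2\lesssim r_j^2+\frac{\varepsilon+b(q)}{w_J}.$$
Since $\sum_jw_jr_j^2\le\varepsilon$ and $\sum_{j\le J}w_j\le2w_J$, we obtain
$$\sum_jw_j\|h_j(q)\|_\infty^2\lesssim\varepsilon+b(q).$$

By (1), Lemma 5 and (7), the regret of $p_\Psi(q(x))$ against any $W$ is
$$\lesssim\varepsilon+\mathbb Eb\lesssim\varepsilon+B(\psi,\Psi).$$
Average over $\Psi\sim\nu$ and use (6). With probability $1-2\delta$, the regret is $O(\varepsilon)$ for all losses and comparators. Rescaling $\varepsilon$ and $\delta$ completes the proof. ∎

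### 3.4 Proof of the upper bound in Theorem 3

Here $g$ is $O(1)$-Lipschitz, with constants also depending on $\Lambda$. For $j\le L/2$, let $P_j$ round to an $r_j$-net of $\Delta$ of size $O(r_j^{-n})$. Let $\mathcal U_j$ consist of the maps $\Delta\to K\cap\varepsilon\mathbb Z^n$ that factor through $P_j$. Define $\mathcal H_j$ by differences as before, so that $\log|\mathcal H_j|\lesssim Lr_j^{-n}$.

Apply Lemma 5 to these levels with $w_j=\varepsilon/(16r_j^2)$. For $n\ge2$ and constant $\delta$, this takes $O(L^2\varepsilon^{-1-n/2})$ samples. Announce $p=P_{L/2}(q)$.

Then $D_\ell(q,p)\lesssim\|q-p\|_2^2\lesssim\varepsilon$. Let $u_j$ be the rounding of $g\circ P_j$ to the grid. The increments satisfy $\|h_j\|_\infty\lesssim r_j$, so $\sum_jw_j\|h_j\|_\infty^2\lesssim L\varepsilon$. By (1), the regret is $O(L\varepsilon)$. Rescale $\varepsilon$. ∎

## 4. Lower bounds

In this section we use the original coordinates in $\mathbb R^k$.

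**Lemma 8 (Assouad's argument).** Let $x$ be uniform on distinct points $x_1,\dots,x_N$. Suppose the label law at $x_i$ depends only on a sign $\sigma_i$, and its two possible laws have KL divergence at most $\chi$. Suppose a learner uses $T$ samples to output a randomized rule for guessing the signs. If, for every $\sigma$, the rule has average error at most $1/8$ with probability at least $2/3$, then $T\ge N/(50\chi)$.

*Proof.* Suppose $T<N/(50\chi)$. By Pinsker's inequality, flipping one sign changes the law of the sample by at most $\sqrt{T\chi/(2N)}\le0.1$ in total variation. For uniform $\sigma$, the expected error is then at least $0.45$. The hypothesis bounds it by $\frac13+\frac23\cdot\frac18<0.45$. ∎

The next construction places $N$ independent V-shaped binary losses (cf. [KLST]) along a paraboloid.

**Lemma 9.** Let $\varepsilon\le1/192$ and $\alpha>0$. Suppose $u_1,\dots,u_N\in\mathbb R_{\ge0}^{k-2}$ satisfy
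$$\|u_i\|_1\le\tfrac12,\qquad\alpha\|u_i\|_2\le\tfrac12,\qquad\alpha\|u_i-u_j\|_2^2\ge144\varepsilon\quad(i\ne j).$$
Then $T_k(\varepsilon)\ge cN/\varepsilon^2$ for an absolute constant $c>0$.

*Proof.* Put $\gamma=24\varepsilon\le1/8$. Let $x$ be uniform on the points $x_i=(\alpha u_i,\frac12)\in\mathbb R^{k-1}$. For $\sigma\in\{\pm1\}^N$, let the label law at $x_i$ be
$$q_i=\Big(u_i,\ \frac{1-\|u_i\|_1}2+\sigma_i\gamma,\ \frac{1-\|u_i\|_1}2-\sigma_i\gamma\Big).$$
The last two coordinates are at least $1/8$. Bounding KL divergence by chi-square divergence, we may take $\chi=64\gamma^2$.

For $\tau=\pm1$, let $W^\tau\in\mathcal W$ be the map $(u,t)\mapsto(u,\tau t,-\tau t)$. Put $s(p)=(p_{k-1}-p_k)/2$.

*Two losses.* For each $\zeta=\pm1$ define affine functions, for $j\le N$ and $\tau=\pm1$, by
$$A_{j,\tau}(p)=\langle W^\tau x_j,p\rangle-\frac\alpha2\|u_j\|_2^2-\tau\gamma\Big(\sigma_j-\frac\zeta2\Big).$$
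Set
$$\psi(p)=\max_{j,\tau}A_{j,\tau}(p)+\frac\varepsilon2\|p\|_2^2,\qquad\omega(a)=\max_{p\in\Delta}\{\langle a,p\rangle-\psi(p)\}.$$
Since $\psi$ is strictly convex, $\omega$ is differentiable with gradient in $\Delta$. It therefore defines a GLM loss $\ell_\zeta$. Since $\psi\ge A_{i,\zeta}$,
$$\ell_\zeta(W^\zeta x_i,q_i)\le-A_{i,\zeta}(q_i).\tag{8}$$

*Best responses.* Call $(j,\tau)$ *active* at $p$ if it maximizes $A_{j,\tau}(p)$. For an active pair, $W^\tau x_j+\varepsilon p$ is a subgradient of $\psi$ at $p$, and it lies in $[-1,1]^k$. Hence $\min_a\ell_\zeta(a,p)=-\psi(p)$.

It follows that for every best response $a$, the point $p$ maximizes $\langle a,\cdot\rangle-\psi$ on $\Delta$. Taking the directional derivative at $p$ towards $q_i$ gives
$$-\ell_\zeta(a,q_i)=\psi(p)+\langle a,q_i-p\rangle\le\max_{(j,\tau)\text{ active at }p}A_{j,\tau}(q_i)+\frac\varepsilon2.\tag{9}$$

*Regret.* Direct calculation gives $A_{i,\pm\zeta}(q_i)=\frac\alpha2\|u_i\|_2^2\pm\frac\gamma2$. For $j\ne i$,
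$$A_{j,\tau}(q_i)\le\frac\alpha2\|u_i\|_2^2-\frac\alpha2\|u_i-u_j\|_2^2+\frac{5\gamma}2\le\frac\alpha2\|u_i\|_2^2-\frac\gamma2.$$
So at $q_i$ the pair $(i,\zeta)$ beats every other pair by at least $\gamma$.

If $\zeta=\sigma_i$ and $\sigma_is(p)\le0$, then $A_{i,\zeta}(p)-A_{i,-\zeta}(p)=2\sigma_is(p)-\gamma<0$. In that case $(i,\zeta)$ is not active at $p$.

By (8) and (9), the regrets for $(\ell_+,W^+)$ and $(\ell_-,W^-)$ therefore sum to at least
$$\gamma\Pr[\sigma_is(p(x_i))\le0]-\varepsilon,$$
where $i$ is uniform. For an $\varepsilon$-omnipredictor this probability is at most $3\varepsilon/\gamma=1/8$. Guess $\sigma_i$ by the sign of $s(p(x_i))$ and apply Lemma 8. ∎

**Lower bound in Theorem 1.** For $k=2$ take $N=1$. Otherwise put $m=k-2$ and $\alpha=1$, and take a grid of spacing $12\sqrt\varepsilon$ in $[0,1/(2m)]^m$. Then $N\ge(24m\sqrt\varepsilon)^{-m}$, and Lemma 9 gives $T_k(\varepsilon)\ge c_k\varepsilon^{-(k+2)/2}$. ∎

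**Lower bound in Theorem 2(a).** Let $\varepsilon\le1/576$. Put $s=\lfloor(576\varepsilon)^{-2}\rfloor$ and $r=\lfloor(k-2)/s\rfloor$. Since $k\varepsilon^2\ge1$, we have $r\ge4(2+k\varepsilon^2)$.

A greedy choice gives a code in $[r]^s$ with Hamming distance at least $s/2$ and size
$$N\ge\frac{r^s}{2^sr^{s/2}}=(r/4)^{s/2}.$$
Encode each codeword as a $0/1$ vector with a single 1 in each of $s$ blocks of length $r$. Pad it with zeros and divide by $2s$. With $\alpha=\sqrt s$, the resulting vectors satisfy $\|u_i\|_1=\alpha\|u_i\|_2=\frac12$ and $\alpha\|u_i-u_j\|_2^2\ge1/(4\sqrt s)\ge144\varepsilon$. Apply Lemma 9. ∎

**Lower bound in Theorem 3.** We use a standard bump construction (cf. [HR]). Let $o$ be the barycenter of $\Delta$, and let $e$ be a unit vector in $V=\mathbf 1^\perp$.

For a small constant $\kappa\in(0,1/2)$, choose a smooth function $\phi$ on $V$ that is supported in the unit ball, equals $-\kappa\langle e,v\rangle$ for $\|v\|_2\le1/2$, and has Hessian norm at most $1/2$. Define $h$ by $\kappa^2h^2=32\varepsilon$. Take $N\gtrsim h^{-(k-1)}$ points $x_i\in V$ that are $2h$-separated and have norm at most $1/(4k)$.

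Let $x$ be uniform on these points, with label law $q_i=o+x_i+\sigma_i\kappa he$. Then $\chi\lesssim h^2$. Put
$$\psi(p)=\tfrac12\|p-o\|_2^2+h^2\sum_i\sigma_i\,\phi\Big(\frac{p-o-x_i}h\Big),$$
and define $\omega$ from $\psi$ as in Lemma 9. The Hessian of $\psi$ on $V$ lies between $\frac12I$ and $\frac32I$, and $\nabla\psi(p)\in[-1,1]^k$ is a best response to $p$.

Since $\nabla\psi(q_i)=x_i$, the regret at $x_i$ against $W=I$ equals $D_\ell(q_i,p)\ge\frac14\|p-q_i\|_2^2$. This is at least $8\varepsilon$ whenever $\sigma_i\langle e,p-o-x_i\rangle\le0$. Lemma 8 gives $T\gtrsim h^{-(k+1)}\asymp\varepsilon^{-(k+1)/2}$. ∎

## 5. The upper bounds in Theorem 2

Call a possibly randomized map $z=z(x)$ a *summary for $W$* if
$$\mathbb E\langle Wx,y-\mu_z\rangle\le O(\varepsilon),\qquad\text{where }\mu_z=\mathbb E[y\mid z].$$
This is a conditional covariance condition, as in [GKRSW], but for only one comparator. Constants in the reduction and in part (a) are absolute.

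**From summaries to omniprediction.** Suppose that for each $W$ we can construct a summary with at most $N$ values. Run $R=\lceil k\varepsilon^{-2}\log(1/\delta)\rceil$ phases, with iterates $W_t$ from (F2). In phase $t$:

1. Construct a summary $z$ for $W_t$.
2. Using $O((Nk+\log(R/\delta))/\varepsilon^2)$ fresh samples, estimate the joint law of $(z,y)$ to $\ell_1$ error $\varepsilon$. The empirical conditional means then satisfy $\mathbb E\|\hat\mu_z-\mu_z\|_1\le2\varepsilon$. Set $p_t(x)=\hat\mu_{z(x)}$.
3. Draw one more sample $(x,y)$, and update $W_t$ with the gain matrix $(y-p_t(x))x^\top$.

With probability $1-O(\delta)$, every phase satisfies
$$\mathbb E\langle a_\ell(p_t),p_t-y\rangle\le2\varepsilon\ \text{ for all }\ell,\qquad\mathbb E\langle W_tx,y-p_t\rangle\le O(\varepsilon).$$
By (F2), the second bound holds for every $W\in\mathcal W$ after averaging over $t$. By (1) with $q=p$, the uniform mixture of the $p_t$ is an $O(\varepsilon)$-omnipredictor.

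**Part (a).** We use the perceptron covering argument of [Zh]. Start from $\hat x=0$. While some row $W_i$ has $|\langle W_i,x-\hat x\rangle|>\varepsilon$, add $\pm\varepsilon W_i$ to $\hat x$, with the sign of that inner product.

Each step lowers $\|x-\hat x\|_2^2$ by more than $\varepsilon^2$, so there are at most $s=\lfloor\varepsilon^{-2}\rfloor$ steps. The final point $z(x)=\hat x$ therefore takes at most
$$\binom{2k+s}{s}\le\big(e(1+2k/s)\big)^s=(2+k\varepsilon^2)^{O(1/\varepsilon^2)}$$
values. It is a summary, because
$$\mathbb E\langle Wx,y-\mu_z\rangle=\mathbb E\langle W(x-\hat x),y-\mu_z\rangle\le2\varepsilon.$$
It is computed in time $\mathrm{poly}(d,k,1/\varepsilon)$. The remaining $\mathrm{poly}(k/\varepsilon)$ factors are absorbed in the stated bound. ∎

**Part (b).** Use the reduced coordinates of Section 2. Let $z(q,x)$ be the grid cube of side $\sqrt\varepsilon$ that contains $q+Wx$. There are $N\lesssim\varepsilon^{-n/2}$ such cubes.

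Run $O(N\varepsilon^{-2}\log(R/\delta))$ rounds on fresh samples. In each round, draw $q$ by (F1) on an $\varepsilon$-net, with $F(q)=\theta_{z(q,x)}-Wx$. Update $\theta\in K^N$ by (F2), with gain $\langle\theta_z,q-y\rangle$. With probability $1-\delta/R$, the uniform mixture of these rules satisfies
$$\mathbb E\langle\theta_z-Wx,q-y\rangle\lesssim\varepsilon\qquad\text{for all }\theta\in K^N.$$
Take $\theta_z=\mathbb E[Wx\mid z]$. Then
$$\mathbb E\langle Wx,y-\mu_z\rangle=\mathbb E\langle Wx-\theta_z,y-q\rangle+\mathbb E\langle Wx-\theta_z,\;q-\mathbb E[q\mid z]\rangle.$$
The first term is at most $O(\varepsilon)$. In the second term, the two vectors sum to the deviation of $q+Wx$ from its mean in a cube of side $\sqrt\varepsilon$. By $\langle a,b\rangle\le\|a+b\|_2^2/4$, this term is at most $n\varepsilon/4$.

So $z$ is a summary. The total sample size is $\tilde O(RN/\varepsilon^2)=\tilde O(\varepsilon^{-(k+7)/2})$. For fixed $k$, each round solves a linear program of polynomial size. ∎

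## 6. Proof of Theorem 4

We use the reduced coordinates. In both algorithms below, $W_t$ is the iterate of (F2) for the gains $\langle Wx_t,y_t-q_t\rangle$.

### 6.1 Exponent $k$

Predict $p_t=q_t$ on the grid $\Delta\cap\varepsilon\mathbb Z^n$. The coordinate $g_i$ of a subgradient is nondecreasing along each of the $O(\varepsilon^{1-n})$ grid lines in direction $e_i$. So $g_i$ is a convex combination of $\pm2$-valued functions that are nondecreasing on each such line. There are $\exp(O(L\varepsilon^{1-n}))$ of these functions.

For each $i$, run exponential weights on this family with gains $h(q_t)(q_t-y_t)_i$. Let $\bar h_{i,t}$ be the weighted mean. Draw $q_t$ by (F1) with $F(q)=(\bar h_{i,t}(q))_{i\le n}-W_tx_t$.

By (1), the two regret bounds and Azuma's inequality, with probability $1-\delta$ the total regret is
$$\lesssim\varepsilon T+\sqrt{TL\varepsilon^{1-n}}+\sqrt{T\log(1/\delta)}.$$
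This is $O(\varepsilon T)$ for $T\ge L\varepsilon^{-k}+\varepsilon^{-2}\log(1/\delta)$.

### 6.2 Exponent $(k+5)/2$

We need an online substitute for the rounding in Section 3.3.

**Lemma 10.** Let $N=\varepsilon^{-n/2}$ and $T\ge N/\varepsilon$. There is a deterministic procedure that reads $q_1,\dots,q_T\in\Delta$ and outputs $p_t\in\Delta$ after reading $q_t$. On every input it uses at most $M=O(N/\varepsilon)$ distinct outputs, and
$$\sum_tD_\ell(q_t,p_t)\lesssim L\varepsilon T+M\qquad\text{for every }\ell.$$

*Proof.* By Bronshtein's theorem [Br], $\mathcal P$ has an $\varepsilon$-net $\mathcal P_0\subset\mathcal P$, in supremum norm on $[0,1]^n$, with $\log|\mathcal P_0|\lesssim N$. Take a Euclidean $\sqrt\varepsilon$-net $Z$ of $[-2,3]^n$ with $|Z|\lesssim N$. Each $z\in Z$ stores a simplex inside $\Delta$, initially $\Delta$ itself. Put
$$F_z^\psi(u)=\psi(u)+\tfrac12\|u-z\|_2^2,\qquad\Phi(\psi)=\sum_{z\in Z}\ \sum_{u\text{ a vertex stored at }z}F_z^\psi(u).$$
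At all times $|\Phi(\psi)|\lesssim N$.

*The procedure.* Each round defines a gain $Y_t(\psi)$ that is affine in $\psi$. Let $\Psi$ be the mean of $\mathcal P_0$ under the weights $\exp(\eta\sum_{s<t}Y_s)$, where $\eta>0$ is a small constant depending on $k$.

Given $q=q_t$, pick $c\in\partial\Psi(q)$, and pick $z\in Z$ within $\sqrt\varepsilon$ of $q+c$. For $F=F_z^\Psi$ and every $u$,
$$F(u)-F(q)\ge\langle q+c-z,u-q\rangle+\tfrac12\|u-q\|_2^2\ge\tfrac14\|u-q\|_2^2-\varepsilon.\tag{10}$$
Let $u_0,\dots,u_n$ be the vertices stored at $z$, and put $E=\sum_i(F(u_i)-F(q))$. For a large constant $C$, apply the first of these rules that fits.

- **Reset.** If $E>CL\varepsilon$, replace the simplex by $(1-\varepsilon)q+\varepsilon\Delta$.
- **Swap.** If some barycentric coordinate of $q$ exceeds 2 in absolute value, replace the corresponding vertex $u_i$ by $q$. This is the spanner step of [AK].
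- **Keep.** Otherwise, change nothing.

Output the centroid $p$ of the resulting simplex.

A reset leaves a $2^{-nL}$ fraction of the volume of $\Delta$, and a swap more than doubles the volume. So if there are $R$ resets, there are at most $nLR$ swaps.

*The gains.* On reset and swap rounds, let $Y_t(\psi)$ be the change in $\Phi(\psi)$.

On a keep round, put $\vartheta=1/(2n+2)$ and $p'=p+\vartheta(p-q)$. The barycentric coordinates of $p'$ are nonnegative, so $p'$ lies in the stored simplex. Define
$$b_t(\psi)=\psi(q)-\psi(p)+\frac{\psi(p')-\psi(p)}{\vartheta},\qquad Y_t=\kappa b_t,\qquad\kappa=\frac N{L\varepsilon T}\le1.$$
The functional $b_t$ is nonnegative on convex functions. The subgradient inequality gives $b_t(\psi_\ell)\ge D_\ell(q,p)$.

*The potential.* Let $m_t=\eta^{-1}\log\mathbb E_\psi e^{\eta Y_t(\psi)}$, under the current weights. Hoeffding's lemma gives $m_t\le Y_t(\Psi)+\eta\,\mathrm{range}(Y_t)^2/8$.

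- On a reset, $Y_t(\Psi)\le-E+O(\varepsilon)$. By (10), the squared range is $\lesssim\sum_i\|u_i-q\|_2^2+\varepsilon\lesssim E+\varepsilon$. Taking $\eta$ small and $C$ large gives $m_t\le-(n+1)L\varepsilon$.
- On a swap, (10) gives $Y_t(\Psi)\le\varepsilon-\frac14\|u_i-q\|_2^2$, and the range is $O(\|u_i-q\|_2)$. So $m_t\le\varepsilon$.
- On a keep, convexity and (10) give $F(p')-F(q)\le E+n\varepsilon$ and $F(p)-F(q)\ge-\varepsilon$. Hence $b_t(\Psi)\le b_t(F)\lesssim L\varepsilon$. Since $0\le\eta Y_t\le1$, we get $m_t\le2Y_t(\Psi)\lesssim\kappa L\varepsilon$.

Every $\psi\in\mathcal P_0$ satisfies $\sum_tY_t(\psi)\le\eta^{-1}\log|\mathcal P_0|+\sum_tm_t$. The changes in $\Phi$ telescope, so
$$\kappa\sum_{\text{keep}}b_t(\psi)+L\varepsilon R\lesssim N+\kappa L\varepsilon T=2N.$$
Thus there are $O(N/\varepsilon)$ resets and swaps, which bounds the number of distinct outputs. Also $\sum_{\text{keep}}b_t(\psi)\lesssim L\varepsilon T$, and this extends from $\mathcal P_0$ to $\mathcal P$ at cost $O(\varepsilon T)$. Each reset or swap contributes $O(1)$ to $\sum_tD_\ell$. ∎

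To finish, number the distinct outputs of this procedure in order of appearance. Let $\iota_t(q)\in[M]$ be the number its output would receive if the next input were $q$.

Draw $q_t$ by (F1) on an $\varepsilon$-net, with $F(q)=\theta_{t,\iota_t(q)}-W_tx_t$. Feed $q_t$ to the procedure and announce $p_t$. Update $\theta_t\in K^M$ by (F2), with gain $\langle\theta_{\iota_t(q_t)},q_t-y_t\rangle$.

For each loss, the best responses to the distinct outputs form a point of $K^M$. So by (1), Lemma 10, (F2) and Azuma's inequality, with probability $1-\delta$ the total regret for all $\ell$ and $W$ is
$$\lesssim L\varepsilon T+M+\sqrt{MT}+\sqrt{T\log(1/\delta)}.$$
This is $O(L\varepsilon T)$ for $T\ge\varepsilon^{-(k+5)/2}+\varepsilon^{-2}\log(1/\delta)$. Rescaling $\varepsilon$ proves Theorem 4. ∎
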